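\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\wedge}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\supp}{supp}

\title[Blow-up of the three-form field]{Finite time blow-up for the three-form field in eleven dimensional supergravity}
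\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the equation for the three-form field of eleven dimensional supergravity on $\R^{3+1}\times K$ forms singularities from smooth compactly supported data, for every closed oriented Riemannian $7$-manifold $K$. The field strength grows like $(T-t)^{-1-\sigma}$, where $\sigma\in(0,1/10]$ is arbitrary. Data with arbitrarily short lifespan are dense in every Sobolev space below the scaling-critical one. The singularity is a focusing linear wave, emitted by wave packets that graze the backward light cone along spacelike rays. A Carleman estimate turns this approximate solution into an exact one.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is a closed oriented Riemannian manifold of dimension seven and $\R^{3+1}\times K$ carries the product Lorentzian metric. The three-form field $u$ of supergravity obeys
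\begin{equation}\label{eq:main}
\cN(u):=d*du+du\w du=0 .
\end{equation}
Its Cauchy data are the restriction $a$ of $u$ and the restriction $E$ of $\iota_t\,du$ to the slice $t=0$, where $\iota_t$ is contraction with $\partial_t$. We call $(a,E)$ \emph{compatible} if the Gauss law
\begin{equation}\label{eq:gauss}
d\star E=da\w da
\end{equation}
holds, $\star$ being the Hodge star of the slice. In the gauge $\delta u=0$, equation \eqref{eq:main} is the semilinear wave equation
\begin{equation}\label{eq:fixed}
\square_{\R^{3+1}}u-\Delta_Ku=*(du\w du).
\end{equation}
Ettinger \cite{E} proved that \eqref{eq:fixed} has global solutions for compactly supported data that are small in a high Sobolev norm. Equation \eqref{eq:main} conserves the positive energy $\frac12\int(|E|^2+|da|^2)$ and its nonlinearity is a null form, so one may ask whether all smooth solutions are global. We show that they are not, for any $K$.

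\begin{theorem}\label{th:main}
Let $0<\sigma\le 1/10$ and $p\in\R^3\times K$. Let $(a,E)$ be smooth, compactly supported, compatible data, for instance zero. For all sufficiently small $T>0$ there are smooth compatible data $(a^T,E^T)$ with the following properties.
\begin{enumerate}
\item They equal $(a,E)$ outside the ball of radius $2T$ about $p$, and
\[
\|a^T-a\|_{H^s}+\|E^T-E\|_{H^{s-1}}\le C\,T^{5-s-26\sigma},\qquad 1\le s\le5 .
\]
\item In the cone $\{0\le t<T,\ \operatorname{dist}(\cdot,p)\le T-t\}$, equation \eqref{eq:main} has a smooth solution $u$ with these data, and at every point of the cone
\[
C^{-1}(T-t)^{-1-\sigma}\le|du|\le C\,(T-t)^{-1-\sigma}.
\]
\end{enumerate}
The constant $C$ does not depend on $T$. In particular, neither \eqref{eq:main} nor \eqref{eq:fixed} has a smooth solution on $[0,T]\times\R^3\times K$ with these data.
\end{theorem}

The quantity that blows up is gauge invariant. In flat space the equation is invariant under dilations that leave the components of $u$ unchanged. The self-similar rate is therefore $(T-t)^{-1}$ and the critical Sobolev exponent is $s=5$. The theorem gives a continuum of faster rates, and taking $\sigma<(5-s)/26$ covers the whole supercritical range.

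\begin{corr}
Let $1\le s<5$ and $T>0$. Among smooth, compactly supported, compatible data, those with lifespan at most $T$ are dense in $H^s\times H^{s-1}$. In particular, blow-up occurs with arbitrarily small energy and support, and the theorem of \cite{E} fails if smallness is measured in $H^s\times H^{s-1}$.
\end{corr}

We do not describe the solution outside the cone, and we do not claim that the blow-up is stable. As in \cite{E}, the metric is fixed.

The local Cauchy problem of supergravity was studied by Choquet-Bruhat \cite{CB}. The global results on $\R^{n+1}\times K$ that followed \cite{E}, such as those of Andersson, Blue, Wyatt and Yau \cite{ABWY} and of Huneau, Stingo and Wyatt \cite{HSW} for the Einstein equations, concern small data. We know of no earlier blow-up theorem for \eqref{eq:main}, even in flat space.

Blow-up is known for several other supercritical wave equations with positive energy. Self-similar wave maps and Yang--Mills fields were constructed in \cite{Sh,CST}. Tao \cite{Tao} treated a defocusing system. Following the work \cite{MRRS} on the Schr\"odinger equation, the defocusing wave equation was treated by Shao, Wei and Zhang \cite{SWZ1,SWZ2}, Buckmaster and Chen \cite{BC}, and Cadiot, Ionescu and Palasek \cite{CIP}.

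Our construction needs no nonlinear profile. It rests on a property of Chern--Simons couplings known since Carroll, Field and Jackiw \cite{CFJ}. In a constant electric field of strength $\gamma$, some modes have the dispersion relation $\xi_0^2=|\xi|^2-\gamma|\xi|$. They are unstable at low frequency, and at high frequency their group velocity exceeds the speed of light. This does not violate causality \cite{AKS}: such a wave packet is the amplification of a very small tail.

The leading term of our solution is a linear wave that focuses at the vertex of a light cone. Being linear, it must be singular along the cone. We cut the singularity off and so create an error in a thin layer along the cone. The electric field of the focusing wave allows wave packets that enter the cone through its side and leave it again. The mean of their quadratic interaction cancels the error, and their rays never reach the initial slice. Repeating the correction leaves an error that vanishes to infinite order at the vertex. Because of the instability, this error cannot be removed by a backward energy estimate. We remove it by a Carleman estimate, which uses the convexity of the focusing wave and three helicity identities.

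Cancelling an error by the mean of oscillations goes back to Nash and, in fluids, to De Lellis and Sz\'ekelyhidi \cite{DS}. C\'ordoba and Mart\'inez-Zoroa \cite{CM} produced blow-up by amplifying small high-frequency perturbations. Closest in outline is the recent blow-up construction for the Navier--Stokes equations with a smooth force \cite{OAI,LR}, where oscillatory pulses correct the residual of a self-similar flow. Here there is no force. The passage from an a priori estimate to solvability is the classical duality argument \cite[Chapter XXVI]{Hor}.

In Section \ref{sc:bg} we reduce \eqref{eq:main} to a system on $\R\times K$. Section \ref{sc:wave} constructs the focusing wave. Section \ref{sc:lin} solves the linearized equation. Section \ref{sc:nonlin} constructs the wave packets and the approximate solution. Theorem \ref{th:main} is proved in Section \ref{sc:proof}.

We write $X\ls Y$ for $X\le CY$, and $X\approx Y$ if also $Y\ls X$. Constants may depend on $K$, $p$ and $\sigma$, but not on the small height $\tau_0$ of the cone introduced below. We put $\nu=3-\sigma$.

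\section{Background}\label{sc:bg}

\subsection{Physical motivation}
The bosonic fields of eleven dimensional supergravity \cite{CJS} are a metric and a three-form $u$. The action for $u$ is the sum of a Maxwell term $du\w*du$ and a Chern--Simons term $u\w du\w du$. On a fixed space-time, its critical points solve \eqref{eq:main} once $u$ is multiplied by a suitable constant. The size and sign of the coupling therefore play no role.

\subsection{The Cauchy problem}
The signature is $(-,+,\dots,+)$, the volume form is $dt$ wedged with that of a slice, and $X\w*Y=\langle X,Y\rangle\vol$. The wave operator on forms is $\square=d\delta+\delta d=\partial_t^2-\Delta$. Pointwise norms $|X|$ refer to the Riemannian metric obtained by changing the sign of $dt^2$.

The field strength $F=du$ satisfies $dF=0$ and $d*F=-F\w F$. The components of these equations that contain $dt$ form a semilinear symmetric hyperbolic system. Hence the values of $F$ on a ball determine it in the domain of dependence of that ball. For $4$-forms $F,G$, contracting the vanishing $12$-form $F\w G\w G$ gives
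\begin{equation}\label{eq:skew}
2\,F\w\iota_tG\w G=-\iota_tF\w G\w G .
\end{equation}
The case $G=F$ yields the conservation of energy.

To compatible $(a,E)$ we associate the data $u(0)=a$, $\partial_tu(0)=E-dt\w\delta a$ for \eqref{eq:fixed}. Then $\delta u=0$ initially, and by \cite[Section 2.4]{E} a smooth solution of \eqref{eq:fixed} with these data solves \eqref{eq:main}. So we need only consider \eqref{eq:main}.

\subsection{Reduction to eight dimensions}
Let $M=\R\times K$, let $dz$ be the volume form of $\R^3$, and orient space-time by $\vol_M\w dz$. We call a form \emph{reduced} if it equals $X+Y\w dz$ with $X,Y$ forms on $M$. This class is closed under $d$, $*$ and $\w$. Integrals of reduced forms are taken over subsets of $M$, omitting $dz$.

Let $\phi$ be a function and $A$ a $3$-form on $M$, and put $u=\frac12(A-\phi\,dz)$. In terms of the Hodge star of $M$,
\begin{equation}\label{eq:red}
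2\cN(u)=(d*dA-d\phi\w dA)\w dz+d*d\phi+\tfrac12dA\w dA .
\end{equation}
Define $Q$ by $Q(A,A')\vol_M=\frac12dA\w dA'$. On $M$ we have $\delta=*d*$ and $d*d\phi=-\square\phi\,\vol_M$, so \eqref{eq:main} becomes
\begin{equation}\label{eq:sys}
\square\phi=Q(A,A),\qquad \delta dA=*(d\phi\w dA).
\end{equation}
This reduction is exact for every metric on $K$.

\subsection{Forms that vanish to infinite order}\label{sbs:flat}
We place the singularity at time $0$. Let $x\in\R^7$ be normal coordinates on $K$, centered at the projection of $p$, and put
\[
\tau=-t,\qquad r=|x|,\qquad \omega=x/r,\qquad \rho=r/\tau,\qquad q=\tau-r .
\]
The backward light cone is $\cC=\{0<\tau<\tau_0,\ \rho\le1\}$. A form has \emph{order} $m$ if, for small $\tau$, its components satisfy
\[
|\partial^\alpha X|\le C_\alpha\,\tau^{m-(1+2\sigma)|\alpha|}\quad\text{for all }\alpha .
\]
It is \emph{flat} if it has every order. We use three standard tools.

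First, suppose $X_k$ has order $m_k\to\infty$. Cutting each $X_k$ off to small enough $\tau$ and summing gives $X\sim\sum X_k$, such that $X-\sum_{j<k}X_j$ has order $\min_{j\ge k}m_j$ (Borel summation). Second, a closed flat $k$-form $X$ on $\cC$ has the flat primitive
\begin{equation}\label{eq:poincare}
\mathcal HX(y)=\int_0^1s^{k-1}\iota_yX(sy)\,ds,\qquad y=(t,x).
\end{equation}
Third, Seeley's operator \cite{See} extends smooth functions from a ball or a half-space to any fixed neighborhood, boundedly in every $C^k$.

\section{The focusing wave}\label{sc:wave}

\subsection{The profile in Minkowski space}
For $\Lambda\ge2$ put
\begin{equation}\label{eq:phi0}
H(s)=\sum_{n\in\mathbb Z}\Lambda^{n\sigma}e^{-\Lambda^ns},\qquad
\phi_0=\frac1{|S^6|}\int_{S^6}H(\tau-\xi\cdot x)\,d\xi\quad(\rho\le1).
\end{equation}
Then $H(s/\Lambda)=\Lambda^\sigma H(s)$. Let $H_m$ be the $m$-fold integral of $H$ from $0$, so that $|H_m^{(k)}(s)|\ls s^{m-k-\sigma}$. Define $w_3^\pm=\frac{15}2H_6(\tau\pm r)$ and
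\[
w^\pm_{j-1}=r^{-1}\partial_rw^\pm_j\quad(j\le3),\qquad
w^\pm_j=\partial_\tau^{-2}(r\partial_r+7-2j)w^\pm_{j-1}\quad(j\ge4),
\]
where $\partial_\tau^{-2}$ replaces each $H_m$ by $H_{m+2}$. By induction, $w_j^\pm$ is a linear combination of the functions $r^kH_{2j-k}(\tau\pm r)$ with $k\le j-3$, and
\begin{equation}\label{eq:wj}
\partial_rw_j^\pm=rw_{j-1}^\pm,\qquad
\partial_\tau^2w_j^\pm=\partial_r^2w_j^\pm+\frac{6-2j}r\,\partial_rw_j^\pm .
\end{equation}
The sum $w_3^++w_3^-$ is smooth and even in $r$ for $\rho<1$. By the first identity in \eqref{eq:wj}, so is every $w_j^++w_j^-$.

Integrating by parts in $\phi_0=\frac{15}{16}\int_{-1}^1(1-s^2)^2H(\tau-rs)\,ds$ gives $\phi_0=w_0^++w_0^-$. We extend $w_j^-$ by zero to $q\le0$, which defines $\phi_0$ for $\rho\le 2$. Near the cone $w_0^+$ is smooth and $|\partial^\alpha w_0^-|\ls\tau^{-3}|q|^{\nu-|\alpha|}$. Since $\nu>2$, the function $\phi_0$ is a $C^2$ solution of the Minkowski wave equation.

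Let $\gamma_0(r)$ be the value of $((\partial_t\phi_0)^2-|\nabla_x\phi_0|^2)^{1/2}$ on the cone $\tau=r$.

\begin{lemma}\label{lm:phi0}
For $\Lambda$ large there is $\rho_*\in(1,2)$ such that, for $\rho\le\rho_*$,
\[
\phi_0\approx\tau^{-\sigma},\qquad
\partial_t\phi_0-|\nabla_x\phi_0|\approx|d\phi_0|\approx\tau^{-1-\sigma},
\]
and the matrix $\partial^2\phi_0$ is positive definite with eigenvalues $\approx\tau^{-2-\sigma}$. Moreover, $(r\gamma_0)'>0$ near $r=\Lambda^{1/2}$.
\end{lemma}

\begin{proof}
We have $H>0$, $H'<0$ and $H''>0$. So for $\rho\le1$, the differential $d\phi_0$ is a strictly positive average of the null covectors $dt+\xi\cdot dx$, and $\partial^2\phi_0$ is a strictly positive average of their squares. The bounds follow by continuity and the scaling law of $H$.

On the cone, $\partial_t\phi_0$ and $\partial_r\phi_0$ equal $\sum_n\Lambda^{n(1+\sigma)}m_k(\Lambda^nr)$ with $k=0$ and $k=1$ respectively, where $m_k(s)$ is the average of $\xi_1^ke^{-s(1-\xi_1)}$ over $S^6$. We have $|m_k|+|sm_k'|\ls\min(1,s^{-3})$, while $m_0-1$, $m_1$ and $sm_k'$ are $O(s)$. At $r=\Lambda^{1/2}$ the terms with $n\ne-1$ contribute $O(\Lambda^{-3/2})$, also after applying $r\partial_r$. Hence, as $\Lambda\to\infty$, we have $\gamma_0=\Lambda^{-1-\sigma}(1+o(1))$ and $r\gamma_0'=o(\Lambda^{-1-\sigma})$ at that radius.
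\end{proof}

We fix $\Lambda$ and $\rho_*$ from now on.

\subsection{The wave on $\R\times K$}
We correct for the curvature of $K$ by Hadamard's method \cite[Section 17.4]{Hor}. Let $g$ be the metric of $K$. By \eqref{eq:wj} and the Gauss lemma, any function $c(x)$ satisfies
\[
\square(c\,w_j^\pm)=-\bigl(2r\partial_rc+2jc+c\,r\partial_r\log\sqrt{\det g}\bigr)w_{j-1}^\pm-(\Delta_Kc)\,w_j^\pm .
\]
Take the smooth functions
\[
c_0=(\det g)^{-1/4},\qquad
c_j(x)=-\frac{c_0(x)}2\int_0^1s^{j-1}\frac{\Delta_Kc_{j-1}}{c_0}(sx)\,ds .
\]
Then, for each sign separately,
\begin{equation}\label{eq:had}
\square\sum_{j=0}^kc_jw_j^\pm=-(\Delta_Kc_k)\,w_k^\pm .
\end{equation}
Let $\chi$ be a smooth function of $q/\tau^{1+3\sigma/2}$ that vanishes when this ratio is at most $1$ and equals $1$ when it is at least $2$. The function $c_j(w_j^++\chi w_j^-)$ is smooth for $\rho\le2$ and has order $2j-\sigma$. We put
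\begin{equation}\label{eq:phi1}
\phi_1\sim\sum_{j\ge0}c_j\,(w_j^++\chi w_j^-).
\end{equation}

\begin{defin}\label{df:adm}
A real pair $(\tilde\phi,\tilde A)$, smooth for $\rho\le2$ and small $\tau>0$, is \emph{admissible} if it has order $-\sigma$ and, as $\tau\to0$,
\begin{enumerate}
\item $\partial^\alpha(\tilde\phi-\phi_0)=o(\tau^{-\sigma-|\alpha|})$ uniformly, for $|\alpha|\le2$;
\item $\tilde A$ is supported where $|q|\ls\tau^{1+3\sigma/2}$, and $|d\tilde A|\ls\tau^{-1+2\sigma/5}$.
\end{enumerate}
\end{defin}

The pair $(\phi_1,0)$ is admissible, again because $\nu>2$.

\section{Linear estimates}\label{sc:lin}

Fix an admissible pair $(\tilde\phi,\tilde A)$. We solve the linearized equation in the wider cone
\[
\Omega=\{0<\tau<\tau_0,\ \rho<\rho_*\}.
\]
The function $\zeta=\tau(\rho_*^2-\rho^2)$ measures the distance to the future boundary of $\Omega$. Its differential $(\rho_*^2+\rho^2)d\tau-2\rho\,dr$ is timelike for small $\tau_0$. We always assume that $\tau_0$ is small, and in particular that $\zeta\le1$.

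\subsection{A convex time function}
We first alter $\tilde\phi$ outside $\cC$ so that it becomes infinite on the whole future boundary. Let $\Psi(s)=s^{-10}e^{-1/(1-s)}$ for $0<s<1$ and $\Psi(s)=0$ for $s\ge1$. For $0<\eta\le(\rho_*-1)/2$ put
\[
\psi=\tilde\phi+\tau^{-\sigma}\Psi\Bigl(\frac{\rho_*-\rho}\eta\Bigr),\qquad
\gamma=(-\langle d\psi,d\psi\rangle)^{1/2}.
\]

\begin{lemma}\label{lm:psi}
If $\eta$ is small, then on $\Omega$
\[
\psi\approx\tau^{-\sigma}(\tau/\zeta)^{10},\qquad
\partial_t\psi\approx|d\psi|\approx\gamma\approx\psi/\zeta,\qquad
|\nabla^2\psi|\ls\gamma^2/\psi .
\]
For all orthonormal vectors $e_1,e_2,e_3$ tangent to a level set of $\psi$,
\begin{equation}\label{eq:convex}
\square\psi+2\sum_{i=1}^3\nabla^2\psi(e_i,e_i)\gtrsim\gamma^2/\psi .
\end{equation}
\end{lemma}

\begin{proof}
Write the added term as $\tau^{-\sigma}\Psi_\eta(\rho)$. Differentiation gives $0\le\Psi\ls-\Psi'\ls\Psi''$, so $\Psi_\eta\ls\eta\Psi_\eta'\ls\eta^2\Psi_\eta''$. In
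\[
d\psi=d\tilde\phi+\sigma\tau^{-\sigma-1}\Psi_\eta\,dt+\tau^{-\sigma-1}\Psi_\eta'\,(dr+\rho\,dt),
\]
all three terms lie in one closed convex cone of timelike covectors, which does not depend on $\eta$. The vectors $e_i$ are therefore bounded uniformly in $\eta$. Next,
\[
\nabla^2\psi=\partial^2\phi_0+\tau^{-\sigma}\Psi_\eta''\,d\rho\otimes d\rho
+\tau^{-\sigma-2}\bigl(o(1)+O(\eta\Psi_\eta'')\bigr).
\]
The first term is positive definite and has zero Minkowski trace, so it contributes $\gtrsim\tau^{-\sigma-2}$ to \eqref{eq:convex}. The second contributes at least $-\tau^{-\sigma}\Psi_\eta''\langle d\rho,d\rho\rangle\gtrsim\tau^{-\sigma-2}\Psi_\eta''$. These absorb the remainder when $\eta$ and $\tau_0$ are small. With $\eta$ fixed, $1+\Psi_\eta^{(k)}\approx(\tau/\zeta)^{10+k}$ for $k\le2$, and all the claims follow.
\end{proof}

Two consequences will be used:
\begin{equation}\label{eq:sizes}
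\psi\ls\tau\gamma\ls\psi^{11/10},\qquad \tau\approx|x|+\psi^{-1/\sigma}.
\end{equation}
The second is seen by treating $\rho\le\frac12$ and $\rho\ge\frac12$ separately. Note also that $\psi\gtrsim\tau_0^{-\sigma}$ is large.

Put $\tilde F=\frac12(d\tilde A-d\psi\w dz)$ and define, on reduced $3$-forms,
\[
\cL V=d*dV+2\tilde F\w dV .
\]
Every derivative of $\tilde F$ is bounded by a power of $\zeta^{-1}$. Since $\tilde F$ is closed, $\int V\w\cL V'$ is symmetric in $V$ and $V'$ when one of them has compact support.

\subsection{The Carleman estimate}
By a \emph{weight} we mean a function $W=\exp\int_1^\psi\lambda(s)\,ds/s$, where $\lambda$ is smooth, nondecreasing and unbounded, and for large $s$ satisfies $\lambda\le\log s$ and $|(s\partial_s)^j\lambda|\le1$ for $j=1,2$. A weight dominates every power of $\psi$, and hence every power of $\zeta^{-1}$. Norms without a subscript are those of $L^2(\Omega)$.

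\begin{prop}\label{pr:carl}
Let $W$ be a weight. If $\tau_0$ is small, every reduced $3$-form $V\in C_c^\infty(\Omega)$ satisfies
\[
\|W^{-1}dV\|\ls\|W^{-1}\psi^{1/4}\cL V\| .
\]
\end{prop}

\begin{proof}
Write $V=\frac12(v-\varphi\,dz)$, $F=dv$ and $f=d*F-d\psi\w F$. As in \eqref{eq:red},
\[
2\cL V=(f-d\varphi\w d\tilde A)\w dz-\square\varphi\,\vol_M+d\tilde A\w F .
\]
By Definition \ref{df:adm}, $\psi^{1/4}\tau|d\tilde A|\ls\tau^{2\sigma/5-\sigma/4}$ is small. So it suffices to prove
\begin{equation}\label{eq:two}
\|W^{-1}d\varphi\|\ls\|W^{-1}\tau\,\square\varphi\|,\qquad
\|W^{-1}F\|\ls\|W^{-1}\psi^{1/4}\tau f\| .
\end{equation}
We use $\psi$ as time, denote $d/d\psi$ by a dot, and write $\Sigma$ for a level set. Then $\vol_M=\gamma^{-1}d\psi\w\vol_\Sigma$. The function $m=\psi W^{-2}$ satisfies
\begin{equation}\label{eq:m}
\dot m=(1-2\lambda)W^{-2}\le0,\qquad |m^{(j)}|\ls(\log\psi)^j\psi^{1-j}W^{-2}\quad(j\le3).
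\end{equation}

\emph{The scalar estimate.} Use the multiplier $Z=-\gamma^{-2}\nabla\psi$, for which $|\nabla Z|\ls\psi^{-1}$. The corresponding energy $\cE_0\approx\int_\Sigma\gamma^{-1}|d\varphi|^2$ obeys
\[
\dot\cE_0\ls\psi^{-1}\Bigl(\cE_0+\int_\Sigma\gamma^{-1}\tau^2|\square\varphi|^2\Bigr).
\]
Multiply by $m$ and integrate by parts. Since $\lambda$ is large, the first estimate in \eqref{eq:two} follows.

\emph{The energy of $F$.} Let $B$ and $D$ be the restrictions of $F$ and $*F$ to $\Sigma$. For a $4$-form $X$ on $\Sigma$ put $\cQ(X)=\int_\Sigma\gamma^{-1}X\w*_\Sigma X$, and set
\[
\cE=\cQ(B)+\cQ(D)\approx\int_\Sigma\gamma^{-1}|F|^2,\qquad
\cF=\int_\Sigma\gamma^{-1}\tau^2|f|^2 .
\]
In any coordinates in which $\psi$ is the time, write
\[
F=d\psi\w e+B,\qquad *F=d\psi\w k+D,\qquad f=d\psi\w f'+f'' .
\]
With $d$ now acting on $\Sigma$, the equations for $F$ read
\begin{equation}\label{eq:maxwell}
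\dot B=de,\qquad dB=0,\qquad \dot D=dk+B+f',\qquad dD=f'' .
\end{equation}
Expanding $F\w F$ and $F\w*F$ shows that $\int_\Sigma B\w e$ does not depend on the coordinates, and that
\begin{equation}\label{eq:lagr}
\int_\Sigma(D\w e+B\w k)=\cQ(B)-\cQ(D).
\end{equation}

First take coordinates transported by $Z$. Then $k=\gamma^{-1}*_\Sigma B$ and $e=-\gamma^{-1}*_\Sigma D$. The induced metric has derivative $-2\gamma^{-2}\nabla^2\psi$, and $\dot\gamma=\gamma^{-1}\nabla^2\psi(n,n)$, where $n$ is the unit normal. Choose an orthonormal frame of $\Sigma$ that diagonalizes $\nabla^2\psi$, with eigenvalues $\psi_{ii}$. For a set $I$ of four indices, the coefficient of $X_I^2$ in $\cQ$ has logarithmic derivative
\[
-\gamma^{-2}\Bigl(\nabla^2\psi(n,n)+\sum_i\psi_{ii}-2\sum_{i\in I}\psi_{ii}\Bigr)
=-\gamma^{-2}\Bigl(\square\psi+2\sum_{i\notin I}\psi_{ii}\Bigr).
\]
By \eqref{eq:convex} this is at most $-c/\psi$ for some $c>0$. Since $\int de\w k=\int dk\w e$, equations \eqref{eq:maxwell} and \eqref{eq:sizes} give
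\begin{equation}\label{eq:en}
\dot\cE+2\int_\Sigma B\w e\le-\frac c\psi\,\cE+\frac C\psi\sqrt{\cE\cF}.
\end{equation}

\emph{The helicities.} Now take the coordinates $(\psi,x)$. All forms in \eqref{eq:maxwell} become compactly supported forms on $\R^7$, and
\[
|e|+|k|\ls\gamma^{-1}|F|,\qquad |f'|\ls\gamma^{-1}|f|,\qquad|f''|\ls|f| .
\]
Let $\cI=\delta(-\Delta)^{-1}$ for the Euclidean metric of $\R^7$. Then $d\cI+\cI d=1$, and $[X,Y]=\int\cI X\w Y$ is a symmetric bilinear form on $4$-forms.

The kernel of $\cI$ is $O(|x-x'|^{-6})$. With $R=|x|+\psi^{-1/\sigma}$ we have $\int|x-x'|^{-6}R(x')^{-b}dx'\ls R(x)^{1-b}$ for $1<b<7$. Schur's test with the function $R^{-7/2}$ therefore gives, uniformly in $\psi$,
\begin{equation}\label{eq:SW}
\|R^{b-1}\cI X\|_{L^2(\R^7)}\ls\|R^bX\|_{L^2(\R^7)},\qquad b=\tfrac12,\ \tfrac32 .
\end{equation}
From \eqref{eq:maxwell}, \eqref{eq:lagr} and $[X,dY]=\int(X-\cI dX)\w Y$ we obtain
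\begin{align}
\tfrac12[B,B]^{\,\cdot}&=\int B\w e,\label{eq:h1}\\
[B,D]^{\,\cdot}&=\cQ(B)-\cQ(D)+[B,B]+\mathcal R_1,\label{eq:h2}\\
\tfrac12[D,D]^{\,\cdot}&=\int D\w k+[B,D]+\mathcal R_2,\label{eq:h3}
\end{align}
where
\[
\mathcal R_1=[B,f']-\int\cI f''\w e,\qquad \mathcal R_2=[D,f']-\int\cI f''\w k .
\]
By \eqref{eq:sizes}, we have $R\approx\tau$ and $\gamma^{-1}\ls\tau/\psi$, as well as $\int_\Sigma\tau|F|^2\ls\psi^{11/10}\cE$ and $\int_\Sigma\tau^3|f|^2\ls\psi^{11/10}\cF$. With \eqref{eq:SW} this yields
\begin{equation}\label{eq:errs}
\begin{gathered}
|[D,D]|\ls\psi^{11/10}\cE,\qquad \Bigl|\int D\w k\Bigr|\ls\cE,\\
|\mathcal R_1|+|\mathcal R_2|\ls\psi^{1/10}\sqrt{\cE\cF}.
\end{gathered}
\end{equation}

\emph{Conclusion.} By \eqref{eq:h1} and \eqref{eq:h2}, the left side of \eqref{eq:en} is the derivative of
\[
\cE+[B,B]=2\cQ(D)+[B,D]^{\,\cdot}-\mathcal R_1 .
\]
Multiply \eqref{eq:en} by $m$ and integrate by parts. The term with $\cQ(D)$ has a favorable sign because $\dot m\le0$. We are left with
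\[
c\int W^{-2}\cE\,d\psi\le\int\Bigl(-\ddot m\,[B,D]+|\dot m\,\mathcal R_1|+CW^{-2}\sqrt{\cE\cF}\Bigr)d\psi .
\]
Substitute for $[B,D]$ from \eqref{eq:h3} and integrate by parts once more. By \eqref{eq:m} and \eqref{eq:errs},
\[
\int W^{-2}\cE\,d\psi\ls\int W^{-2}\Bigl(\psi^{-9/10}(\log\psi)^3\,\cE+\psi^{1/10}\log\psi\,\sqrt{\cE\cF}\Bigr)d\psi .
\]
The first term on the right is absorbed because $\psi$ is large. The Cauchy--Schwarz inequality then gives the second estimate in \eqref{eq:two}.
\end{proof}

\begin{corr}\label{cr:solve}
There is a linear operator $\mathcal G$, defined on reduced $7$-forms $\beta$ with $W\beta\in L^2(\Omega)$, such that
\[
\cL\,\mathcal G\beta=d\beta\ \text{ in }\Omega,\qquad \|W\psi^{-1/4}\mathcal G\beta\|\ls\|W\beta\| .
\]
\end{corr}

\begin{proof}
For test forms $V'$, the functional $\cL V'\mapsto\int dV'\w\beta$ is well defined and bounded by $C\|W\beta\|\,\|W^{-1}\psi^{1/4}\cL V'\|$. Extend it by continuity, and by zero on the orthogonal complement. The Riesz theorem represents it as $\int\mathcal G\beta\w\cL V'$. The symmetry of $\cL$ gives the equation.
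\end{proof}

\subsection{Energy estimates}
The form $\mathcal G\beta$ is only square integrable. However, it vanishes rapidly at the future boundary, so no singularity can come from there. Put
\[
\|X\|_{m,N}=\sum_{|\alpha|\le m}\|\zeta^{-N}\partial^\alpha X\| .
\]
Below, $N_m$ denotes a loss that depends on $m$ but not on $N\ge0$.

\begin{lemma}\label{lm:energy}
Let $\cL V=f$ in $\Omega$, with $\|V\|_{0,N}+\|f\|_{0,N}<\infty$ for all $N$. Then
\[
\|dV\|_{0,N}\le C_N\|V\|_{0,N+N_0}+C\tau_0\|f\|_{0,N},
\]
where $C$ does not depend on $N$.
\end{lemma}

\begin{proof}
Suppose first that $V$ is smooth up to $t=-\tau_0$ and vanishes for small $\zeta$. Let $G=dV$ and $w=\zeta^{-2N}$. Since $\partial_tw\ge|\nabla_xw|$, the energy identity with multiplier $w\partial_t$ gives
\[
\frac12\int_{t=t_1}w|G|^2\le\Bigl|\int_{t>t_1}w\,\iota_tG\w(f-2\tilde F\w G)\Bigr| .
\]
By \eqref{eq:skew}, the term with $\tilde F$ equals $\int w\,\iota_t\tilde F\w d(V\w G)$. By Stokes' theorem it is bounded by the integrals of $C_Nw\zeta^{-N_0}|V||G|$ over $t=t_1$ and over $t>t_1$. Integrating in $t_1\in(-\tau_0,0)$ proves the estimate.

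In general, extend $V$ and $f$ by zero to $(-\tau_0,\infty)\times K$. The equation persists, as one sees by cutting off in $\zeta$ and using the rapid decay of $V$. Let $\theta\in C_c^\infty(-1,1)$ be even and nonnegative with integral $1$, and put
\[
S_hX(t)=\iint\theta(s-3)\theta(s')\cos\bigl(hs'\sqrt{-\Delta_K}\bigr)X(t+hs)\,ds\,ds' .
\]
This smoothing operator commutes with $d$ and $*$ and is a contraction on $L^2$. By finite speed of propagation, $S_hX(t,x)$ depends only on values at points $(t',x')$ with $t'\ge t+2h$ and $\operatorname{dist}(x,x')\le h$. Hence $S_hV$ vanishes for small $\zeta$. Also, $S_h$ is a contraction on $L^2(\{\zeta\le b\})$ for every $b$, so $\|S_hX\|_{0,N}\le\|X\|_{0,N}$. Finally,
\[
\cL S_hV=S_hf+2[\tilde F\w\,,S_h]\,dV .
\]

The operators $S_h$ form a bounded family of pseudodifferential operators of order $0$ with scalar principal symbols \cite[Chapter XII]{Tay}. So for a smooth bundle map $b$, the operator $[b,S_h]d$ is bounded on $L^2$, uniformly in $h$, by a fixed $C^k$ norm of $b$. Split $V$ into pieces supported where $\zeta\approx2^{-j}$. For each piece, only the values of $\tilde F$ on $\zeta\gtrsim2^{-j}$ matter, and the commutator is supported in that region. Summing over $j$ and enlarging $N_0$, we get
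\[
\|[\tilde F\w\,,S_h]\,dV\|_{0,N}\le C_N\|V\|_{0,N+N_0}.
\]
Apply the smooth case to $S_hV$ and let $h\to0$.
\end{proof}

\begin{prop}\label{pr:reg}
In Lemma \ref{lm:energy}, suppose that all norms $\|f\|_{m,N}$ are finite. Then so are all norms of $G=dV$, and for $m\ge1$, with $N'=N+N_m$,
\begin{align}
\|\partial_t^mG\|_{0,N}&\le C_{m,N}\|G\|_{m-1,N'}+C\tau_0\|\partial_t^mf\|_{0,N},\label{eq:T}\\
\|G\|_{m,N}&\le C_{m,N}\bigl(\|\partial_t^mG\|_{0,N'}+\|G\|_{m-1,N'}+\|f\|_{m-1,N'}\bigr),\label{eq:E}\\
\|G\|_{m,N}&\le C_{m,N}\bigl(\|V\|_{0,N'}+\|f\|_{m,N'}\bigr).\label{eq:H}
\end{align}
The constant $C$ does not depend on $m$ or $N$.
\end{prop}

\begin{proof}
We use induction on $m$. The form $V'=\iota_t\partial_t^{m-1}G$ satisfies $dV'=\partial_t^mG$, and $\cL V'-\partial_t^mf$ contains at most $m-1$ derivatives of $G$. Lemma \ref{lm:energy} gives \eqref{eq:T}.

The equations $dG=0$ and $d*G=f-2\tilde F\w G$ express $d_K+\delta_K$, applied to the components of $G$, in terms of $\partial_tG$, $G$ and $f$. Use elliptic regularity on $K$ for the dyadic pieces of $\partial_t^jG$, successively for $j=m-1,\dots,0$. This gives \eqref{eq:E}. Combining these estimates and enlarging $N_m$ gives \eqref{eq:H}.
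\end{proof}

\section{Analysis of the nonlinearity}\label{sc:nonlin}

The aim of this section is the following statement.

\begin{prop}\label{pr:approx}
There is an admissible pair $(\tilde\phi,\tilde A)$ that solves \eqref{eq:sys} on $\cC$ up to flat errors.
\end{prop}

We work with the gauge-fixed operator $\cP_\phi A=\square A-*(d\phi\w dA)$ and verify the gauge condition at the end.

\subsection{The layer along the cone}
Let $L$ be a large integer power of $\Lambda$, to be fixed in Section \ref{sbs:iter}. For large integers $n$ put
\[
r_n=L^{-n},\qquad \mu=r_n^{-\sigma/4},\qquad \ep=\mu^{-3\nu}.
\]
We usually omit the index $n$. Since $\sigma\le1/10$, we have $r_n\le\mu^{-40}$ and $\ep\le\mu^{-8.7}$.

The \emph{$n$-th chart} is obtained by dividing $t$ and $x$ by $r_n$, while keeping the values of $\phi$ and of the components of $A$. We keep the names $t,x,r,q$. In this chart the equations have the same form, their errors are multiplied by $r_n^2$, and the metric differs from Minkowski's by $O(r_n^2)$. The curvature terms are then smaller than all the remainders below, and we do not display them.

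As independent variables we use $x$ and $U=\mu^6q$. In this section $\partial_r$ and $\Delta_x$ are taken at fixed $q$, so that
\begin{equation}\label{eq:box}
\square=2\partial_q(\partial_r+3/r)-\Delta_x,\qquad \partial_q=\mu^6\partial_U .
\end{equation}
We write $f=O(\lambda)$ if the sequence $f_n/\lambda_n$ is bounded in $C^\infty$ on compact subsets of $\{U\ge0,\ x\ne0\}$. For a differential operator in $(U,x)$, the notation refers to its coefficients. Forms are written in the basis $dt,dx^1,\dots,dx^7$.

A \emph{profile} is such a sequence with supports in one compact set. Reading its $n$-th term in the $n$-th chart and summing over $n$, we obtain a function on $\cC$ near the vertex. Passing from chart $n$ to chart $n+1$ multiplies $x$ by $L$ and $U$ by
\[
\Theta=L^{1+3\sigma/2}.
\]
So boundedly many terms overlap, and the sum has the same size as the profile in every chart.

Different profiles can have the same sum near the vertex. In particular, we may replace $f_n$ by $f_{n+j}$, read in chart $n$, with $j$ fixed. This \emph{shift} makes the support in $U$ as small as we wish.

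Let $b(r)$ and $b_1(r)$ be the values of $\phi_0$ and $\partial_q\phi_0$ on the cone. By Lemma \ref{lm:phi0}, $b'<0$ and $\gamma_0^2=2b_1b'-b'^2$.

\begin{lemma}\label{lm:layer}
We have $\phi_1=\mu^4b(r)+\mu^{-2}Ub_1(r)+O(\mu^{-8})$. Up to a flat function, $\square\phi_1$ is the sum of a profile of size $O(\ep^2\mu^{10})$.
\end{lemma}

\begin{proof}
In the $n$-th chart, $w_j^\pm$ acquires the factor $r_n^{2j}\mu^4$. Taylor's formula for $w_0^+$ at $q=0$ gives the stated expansion, because on $\supp\chi$ the terms $c_jw_j^-$ are $O(\mu^{4-6\nu})=O(\ep^2\mu^4)$.

By \eqref{eq:had}, $\square\phi_1$ differs from $[\square,\chi]\sum_{j\le k}c_jw_j^-$ by a term whose order tends to infinity with $k$. The commutator is supported where $q\approx\tau^{1+3\sigma/2}$, and it is $O(\ep^2\mu^{10})$ by \eqref{eq:box}. In both statements, any given number of derivatives of the remainder in \eqref{eq:phi1} is negligible when enough terms are retained. A cutoff to the layer and a partition of unity in $\log r$ produce the profile.
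\end{proof}

\subsection{Wave packets}
By Lemma \ref{lm:phi0} there are disjoint closed intervals $I_1,I_2$ on which $(r\gamma_0)'>0$. Let $\bar r_l$ be the midpoint of $I_l$, put $m_l=\frac12\bar r_l\gamma_0(\bar r_l)$, and define $P$ on $I_l$ by
\begin{equation}\label{eq:P}
2P'=\frac{m_l^2}{r^2}-\frac{\gamma_0^2}4,\qquad P(\bar r_l)=0 .
\end{equation}
The only critical point of $P$ in $I_l$ is a nondegenerate maximum at $\bar r_l$. Fix $U_*>0$ such that $P<-U_*$ at the endpoints of both intervals.

Choose smooth functions $\chi_1,\chi_2$ on $S^6$ with $\chi_1^2+\chi_2^2=1$, where $\chi_l$ vanishes near the two points at which $\omega_l=\pm1$. Let $\cD=\cD_1\cup\cD_2$, where
\[
\cD_l=\{r\in I_l,\ \omega\in\supp\chi_l,\ 0\le U\le U_*+P(r)\}.
\]
For $L$ large, the copies of $I_1\cup I_2$ in different charts are disjoint. For $r\in I_l$ and $\omega$ near $\supp\chi_l$ we use the phase
\[
\Phi=\mu^4\bigl(m_l\arccos\omega_l-\tfrac12b(r)\bigr)+\mu\,\bigl(U+P(r)\bigr).
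\]
Thus $\Phi_q=\mu^7$, $\Phi_r=-\frac12\mu^4b'+\mu P'$ and $|\nabla_\omega\Phi|=\mu^4m_l$.

On $3$-forms put $JX=-*(dt\w dr\w X)$, using the Minkowski star. The operator $J$ depends only on $\omega$ and kills the components that contain $dt$ or $dr$. On forms tangent to the six-dimensional spheres it is their Hodge star, whose square is $-1$. Its eigenvalues are therefore $0$ and $\pm i$. Let $\Pi$ be the spectral projection for the eigenvalue $i$, and let $\Pi'=1-\Pi$. Write
\[
\cP^{(j)}=e^{-ij\Phi}\,\cP_{\phi_1}e^{ij\Phi},\qquad \mathcal T=\partial_r+3/r+P'\partial_U .
\]

\begin{lemma}\label{lm:wkb}
On $\cD$ we have, for each integer $j$,
\begin{align}
e^{-ij\Phi}\,\square\, e^{ij\Phi}&=\mu^{11}j^2b'+O(\mu^{10}),\label{eq:w0}\\
\cP^{(j)}&=\mu^{11}b'\,(j^2+ijJ)+O(\mu^{10}).\label{eq:w1}
\end{align}
For $j=1$ we have, more precisely,
\begin{equation}\label{eq:w2}
\Pi\cP^{(1)}\Pi=2i\mu^7\mathcal T\Pi+O(\mu^6),\qquad
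\Pi\cP^{(1)}\Pi',\ \Pi'\cP^{(1)}\Pi=O(\mu^8).
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=\phi_1$. By Lemma \ref{lm:layer},
\[
\phi_r=\mu^4b'+O(\mu^{-2}),\qquad \phi_q=\mu^4b_1+O(\mu^{-2}),\qquad \nabla_\omega\phi=O(\mu^{-8}).
\]
Split $d=dq\w\partial_q+dr\w\partial_r+d_\omega$, and note that $dr\w dq=dt\w dr$. Up to terms that are $O(1)$ after conjugation,
\[
\cP_\phi A=\square A+(\phi_r\partial_q-\phi_q\partial_r)JA-*\bigl((\phi_q\,dq+\phi_r\,dr)\w d_\omega A\bigr).
\]
After conjugation the last term is $O(\mu^8)$. Together with \eqref{eq:box}, this gives \eqref{eq:w0} and \eqref{eq:w1}.

The last term sends tangential forms to forms containing $dt$ or $dr$, so it does not contribute to $\Pi\cP^{(1)}\Pi$. Among the other terms, only the angular Laplacian fails to commute with $\Pi$, and the conjugated commutator is $O(\mu^4)$. This gives the second part of \eqref{eq:w2}.

On the range of $\Pi$ we may put $J=i$. Up to $O(\mu^6)$, the diagonal block is
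\begin{multline*}
\bigl(-2\Phi_q\Phi_r+\Phi_r^2+r^{-2}|\nabla_\omega\Phi|^2-\phi_r\Phi_q+\phi_q\Phi_r\bigr)\\
+2i\Phi_q(\partial_r+3/r)+i(2\Phi_r+\phi_r)\partial_q .
\end{multline*}
The first line equals $\mu^8(-2P'+m_l^2/r^2-\gamma_0^2/4)+O(\mu^5)$, which is $O(\mu^5)$ by \eqref{eq:P}. The second line equals $2i\mu^7\mathcal T+O(\mu^4)$.
\end{proof}

The characteristics of $\mathcal T$ are the curves $U=U_0+P(r)$. Those with $0<U_0\le U_*$ enter the cone and leave it again within $I_l$. For a profile $f$ supported in $\cD_l$, the formula
\begin{equation}\label{eq:transport}
\mathcal T^{-1}f=r^{-3}\int_{\bar r_l}^rs^3f\bigl(U-P(r)+P(s),s\omega\bigr)\,ds
\end{equation}
defines a solution of $\mathcal TX=f$ that has the same size and is supported in $\cD_l$. It uses only values of $f$ in $U\ge0$, because $P(s)\ge P(r)$ in the integral.

The range of $\Pi$ has a smooth unit section $\mathbf e_l$ near $\supp\chi_l$, since a punctured sphere is contractible. Let $\alpha=(\alpha_1,\alpha_2)$ be real functions of $(U,\omega)$ of size $O(1)$, with $\alpha_l$ supported in $[0,U_*]\times\supp\chi_l$. We define the \emph{packet} $A[\alpha]$ to vanish outside $\cD$ and to equal
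\[
A[\alpha]=2\operatorname{Re}\bigl(r^{-3}\alpha_l(U-P(r),\omega)\,\mathbf e_l\,e^{i\Phi}\bigr)\quad\text{on }\cD_l .
\]
It is smooth in $U\ge0$, and its amplitude is annihilated by $\mathcal T$.

\subsection{The wave emitted by a packet}
Define the \emph{radiation} of a scalar profile by
\[
\Rad f(U,\omega)=\int_U^\infty\!\!\int_0^\infty r^3f(U',r\omega)\,dr\,dU' .
\]
It is the only obstruction to correcting the equation for $\phi$ within the layer.

\begin{lemma}\label{lm:scalar}
Let $f_j=O(\lambda)$ be finitely many scalar profiles, supported in $\cD$ for $j\ne0$, and suppose that $\Rad f_0=0$. Then there are profiles $\varphi_0=O(\lambda\mu^{-6})$ and, for $j\neq 0$, $\varphi_j=O(\lambda\mu^{-11})$ supported in $\cD$, such that all harmonics of
\[
\square\sum\varphi_je^{ij\Phi}+\sum f_je^{ij\Phi}
\]
are $O(\lambda\mu^{-1})$.
\end{lemma}

\begin{proof}
For $j\ne0$ take $\varphi_j=-f_j/(\mu^{11}j^2b')$ and use \eqref{eq:w0}. For $j=0$ take
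\[
\varphi_0=\frac1{2\mu^6r^3}\int_U^\infty\!\!\int_0^rs^3f_0(U',s\omega)\,ds\,dU'
\]
and use \eqref{eq:box}. This function has compact support because $\Rad f_0=0$.
\end{proof}

The radiation of a packet is given by the Abel transforms
\[
\cA_lh(U)=\frac12\int_{I_l}|b'(r)|\,r^{-3}\,h\bigl(U-P(r)\bigr)\,dr,\qquad U\ge0 .
\]

\begin{lemma}\label{lm:Q}
If $X,Y=O(1)$ are $3$-form profiles supported in $\cD$, then
\[
Q(Xe^{ij\Phi},Ye^{ij'\Phi})=O(\mu^{10})\,e^{i(j+j')\Phi}.
\]
The zeroth harmonic of $Q(A[\alpha],A[\alpha'])$ equals $\mu^{10}f+O(\mu^7)$, where $f=O(1)$ and
\[
\Rad f=-\cA_1(\alpha_1\alpha_1')-\cA_2(\alpha_2\alpha_2').
\]
\end{lemma}

\begin{proof}
We have $d\Phi=\mu^7dq+O(\mu^4)$ and $dX=\mu^6dq\w\partial_UX+O(1)$. The first claim follows because $d\Phi\w d\Phi=0$ and $dq\w dq=0$.

For the second claim we may take $\alpha'=\alpha$, by polarization. Write $A[\alpha]=Xe^{i\Phi}+\bar Xe^{-i\Phi}$. Since $JX=iX$, we have $X\w\bar X=i|X|^2\vol_S$, where $\vol_S$ is the volume form of the sphere of radius $r$. The zeroth harmonic of $\frac12dA\w dA$ is
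\begin{align*}
d(Xe^{i\Phi})\w d(\bar Xe^{-i\Phi})&=dX\w d\bar X+d\Phi\w d(|X|^2\vol_S)\\
&=\bigl(\Phi_r\,\partial_q|X|^2+O(\mu^7)\bigr)\vol_M .
\end{align*}
So $f=-\frac12b'\,\partial_U|X|^2$, and $\Rad f=\frac12\int b'r^3|X|^2dr$ has the stated value.
\end{proof}

\begin{lemma}\label{lm:abel}
Let $0<U_1\le U_*$. Then $\cA_l$ is a bijection of the space of smooth functions on $[0,\infty)$ that vanish for $U\ge U_1$. Moreover, $\|\cA_l^{-1}h\|_{C^k}\ls\|h\|_{C^{k+1}}$ for every $k$.
\end{lemma}

The proof is given in the appendix.

\subsection{Proof of Proposition \ref{pr:approx}}\label{sbs:iter}
We construct a packet $A[\alpha]$ and, for each $k\ge1$, real finite sums
\[
\phi=\phi_1+\sum_{j\text{ even}}\varphi_je^{ij\Phi},\qquad
A=\ep A[\alpha]+\sum_{j\text{ odd}}A_je^{ij\Phi}.
\]
The profiles with $j\ne0$ will be supported in $\cD$, and
\begin{equation}\label{eq:amps}
\varphi_0=O(\ep^2\mu^4),\qquad\varphi_j=O(\ep^2\mu^{-1})\ \ (j\ne0),\qquad A_j=O(\ep\mu^{-1}).
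\end{equation}
Apart from the flat function in Lemma \ref{lm:layer}, the errors have the form
\[
\square\phi-Q(A,A)=\sum_{j\text{ even}}f_je^{ij\Phi},\qquad
\cP_\phi A=\sum_{j\text{ odd}}f_je^{ij\Phi}.
\]
Harmonics are always collected formally. We require that
\begin{equation}\tag{$\mathrm H_k$}
\begin{gathered}
f_j=O(\ep^2\mu^{10-k})\ \ (j\text{ even}),\qquad f_j=O(\ep\mu^{9-k})\ \ (j\text{ odd}),\\
\Pi f_1=O(\ep\mu^{7-k}).
\end{gathered}
\end{equation}
By \eqref{eq:amps}, the harmonics of $d(\phi-\phi_1)$ are $O(\ep^2\mu^{10})=O(\mu^{-7})$. So $\cP_\phi-\cP_{\phi_1}$ acts on amplitudes as an operator of size $O(1)$, which is negligible in Lemma \ref{lm:wkb}.

\emph{The first step.} Let $f_0$ be the profile of $\square\phi_1$ and write $\Rad f_0=-\ep^2\mu^{10}\Gamma$. After a shift, $\Gamma=O(1)$ is supported in $U\le U_*/4$. By Lemma \ref{lm:Q} we would like to solve $\sum_l\cA_l(\alpha_l^2)=\Gamma$. This requires a sign condition, which we arrange by adding a telescoping sum.

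Let $\theta\ge0$ be a smooth function that equals $1$ on $[0,U_*/2]$ and vanishes for $U\ge U_*$, and put $\Gamma_l=\cA_l(\theta^2)$. Choose a smooth compactly supported function $\hat h(U,x)$ with $\Rad\hat h=-\sum_l\chi_l^2\Gamma_l$, and regard $h_n=\ep_n^2\mu_n^{10}\hat h$ as an error in chart $n$. Read in chart $n$, the term $h_{n+1}$ equals $L^2\ep_{n+1}^2\mu_{n+1}^{10}\hat h(\Theta U,Lx)$. Since
\[
L^2\,L^{(10-6\nu)\sigma/4}\,L^{-4}\,\Theta^{-1}=\Theta^{-\nu},
\]
its radiation is $-\ep_n^2\mu_n^{10}\sum_l\chi_l^2\Gamma_l^\Theta$, where $\Gamma_l^\Theta(U)=\Theta^{-\nu}\Gamma_l(\Theta U)$.

Adding $\kappa(h_n-h_{n+1})$ to the $n$-th term of $f_0$, with $\kappa$ constant, does not change the sum near the vertex. It replaces $\Gamma$ by
\begin{equation}\label{eq:newG}
\sum_l\chi_l^2\bigl(\Gamma+\kappa\Gamma_l-\kappa\Gamma_l^\Theta\bigr).
\end{equation}
By Lemma \ref{lm:abel}, $|\cA_l^{-1}\Gamma_l^\Theta|\ls\Theta^{1-\nu}$, with a constant independent of $L$. We now fix $L$ so large that this is at most $\frac14$ and $\Theta\ge4$. Then we fix $\kappa\ge1$ with $|\cA_l^{-1}\Gamma|\le\kappa/4$ for all $n$. The function
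\[
\kappa\theta^2+\cA_l^{-1}(\Gamma-\kappa\Gamma_l^\Theta)
\]
is at least $\kappa/2$ for $U\le U_*/2$ and equals $\kappa\theta^2$ for $U\ge U_*/4$. So it has a smooth square root $\hat\alpha_l=O(1)$.

Put $\alpha_l=\chi_l\hat\alpha_l$ and $A=\ep A[\alpha]$. Then $\sum_l\cA_l(\alpha_l^2)$ equals \eqref{eq:newG}. By Lemma \ref{lm:Q}, all harmonics of $\square\phi_1-Q(A,A)$ are $O(\ep^2\mu^{10})$, and the zeroth one differs by $O(\ep^2\mu^7)$ from a profile with no radiation. Lemma \ref{lm:scalar} supplies profiles $\varphi_j$ that satisfy \eqref{eq:amps} and give the even part of $(\mathrm H_1)$. The odd part follows from \eqref{eq:w2}.

\emph{The inductive step.} Assume $(\mathrm H_k)$. We make three corrections.

First we correct the odd errors. The matrix $j^2+ijJ$ is invertible for $j\ge3$, and for $j=1$ it is invertible on the range of $\Pi'$. Add
\[
-\frac{\mathcal T^{-1}\Pi f_1}{2i\mu^7}-\frac{(1+iJ)^{-1}\Pi'f_1}{\mu^{11}b'}\ \text{ to }A_1,\qquad
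-\frac{(j^2+ijJ)^{-1}f_j}{\mu^{11}b'}\ \text{ to }A_j\ \ (j\ge3),
\]
and add the complex conjugates for $j<0$. The term with $\mathcal T^{-1}$ is $O(\ep\mu^{-k})$ and the others are $O(\ep\mu^{-k-2})$. By Lemma \ref{lm:wkb}, the new odd errors are $O(\ep\mu^{8-k})$, and the new $\Pi f_1$ is $O(\ep\mu^{6-k})$. This is the odd part of $(\mathrm H_{k+1})$. By Lemma \ref{lm:Q}, the even part of $(\mathrm H_k)$ still holds.

Next we remove the radiation. After a shift, $\Rad f_0=-\ep^2\mu^{10-k}\Gamma'$, where $\Gamma'=O(1)$ is supported in $U\le U_*/4$. Add to $A$ the packet
\[
\ep\mu^{-k}A[\alpha'],\qquad \alpha_l'=\chi_l\,\frac{\cA_l^{-1}\Gamma'}{2\hat\alpha_l}.
\]
By \eqref{eq:w2}, this preserves the odd part of $(\mathrm H_{k+1})$. By \eqref{eq:amps} and Lemma \ref{lm:Q}, it changes $Q(A,A)$ by $2\ep^2\mu^{-k}Q(A[\alpha],A[\alpha'])$, up to harmonics of size $O(\ep^2\mu^{9-k})$. Since $2\sum_l\cA_l(\alpha_l\alpha_l')=\Gamma'$, the new $f_0$ differs by $O(\ep^2\mu^{9-k})$ from a profile with no radiation.

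Finally we apply Lemma \ref{lm:scalar} with $\lambda=\ep^2\mu^{10-k}$. This gives the even part of $(\mathrm H_{k+1})$. It changes the odd errors only by $O(\ep^3\mu^{17-k})=O(\ep\mu^{-k})$. The bounds \eqref{eq:amps} persist, and the induction is complete.

\emph{The gauge condition.} The form $*(d\phi\w dA)$ is coclosed, so $\square\delta A=\delta\cP_\phi A$, harmonic by harmonic. At step $k$ the right side has harmonics of size $O(\ep\mu^{16-k})$. The form $\delta A$ has only odd harmonics. If they are $O(\lambda)$, then \eqref{eq:w0} shows that they are $O(\lambda\mu^{-1}+\ep\mu^{5-k})$. Repeating this, we find that they are $O(\ep\mu^{5-k})$. Since $\delta dA-*(d\phi\w dA)=\cP_\phi A-d\delta A$, the order of both errors in \eqref{eq:sys} tends to infinity with $k$.

\emph{Summation.} Extend all the profiles that make up $\phi-\phi_1$ and $A$ to $U<0$ by Seeley's operator, with support in $U\ge-1$. Each space-time derivative costs at most $\mu^7\ls\tau^{-2\sigma}$ beyond the factor $\tau^{-1}$. So a harmonic of size $O(\mu^{-m})$ has order $m\sigma/4$. The orders of the successive corrections therefore tend to infinity, and we let $(\tilde\phi,\tilde A)$ be their Borel sum. Its errors are flat on $\cC$.

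It remains to check admissibility. By \eqref{eq:amps}, in each chart the space-time derivatives of $\tilde\phi-\phi_1$ up to second order are $\ls\ep^2\mu^{16}=o(\mu^4)$. The form $\tilde A$ is supported in $-1\le U\le U_*$. In the original coordinates,
\[
\tau|d\tilde A|\ls\ep\mu^7\le\mu^{-1.7}\ls\tau^{2\sigma/5}.
\]
Thus the pair is admissible. \qed

\section{Proof of Theorem \ref{th:main}}\label{sc:proof}

\subsection{An exact solution in the cone}

\begin{prop}\label{pr:exact}
For small $\tau_0$ there is a smooth reduced solution $u_*$ of \eqref{eq:main} on $\cC\times\R^3$ that has order $-\sigma$ and satisfies $|du_*|\approx\tau^{-1-\sigma}$.
\end{prop}

\begin{proof}
Take the pair from Proposition \ref{pr:approx} and put $\tilde u=\frac12(\tilde A-\tilde\phi\,dz)$. Then $d\tilde u=\tilde F$ on $\cC$. The error $\cN(\tilde u)$ is closed and flat, so by \eqref{eq:poincare} it equals $d\beta$ on $\cC$, with $\beta$ flat and reduced. Using Seeley's operator in the variable $x/\tau$, extend $\beta$ to a flat form supported in $\rho\le(1+\rho_*)/2$. There $\psi\approx\tau^{-\sigma}$, so $|\beta|\le C_N\psi^{-N}$ for all $N$. Letting $\lambda$ grow slowly enough, we find a weight $W$ for which $W\beta$ is bounded. Only now do we choose $\tau_0$.

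Define
\[
V_0=0,\qquad V_{k+1}=-\mathcal G(\beta+V_k\w dV_k),\qquad G_k=dV_k .
\]
Then
\begin{equation}\label{eq:iter}
\cL V_{k+1}=-d\beta-G_k\w G_k .
\end{equation}
Sobolev's inequalities in dimension eight, applied on regions of size $\zeta$, give
\begin{equation}\label{eq:sob}
\begin{gathered}
\|\zeta^{-N}X\|_{L^\infty}\le C_N\|X\|_{6,N+N_6},\\
\|X\w Y\|_{6,2N}\le C_N\|X\|_{6,N+N_6}\|Y\|_{6,N+N_6},
\end{gathered}
\end{equation}
after $N_6$ is enlarged. By Corollary \ref{cr:solve}, Proposition \ref{pr:reg} and induction, each $V_k$ is defined and all norms of $G_k$ are finite.

Let $N_*=3N_6+3$ and
\[
\|V\|_*=\|W\psi^{-1/4}V\|+\|dV\|_{6,N_*}.
\]
The first term controls every $\|V\|_{0,N}$. Since $\psi\ls\zeta^{-10}$, \eqref{eq:sob} implies
\[
\|W\,V\w dV'\|+\|dV\w dV'\|_{6,N_*+N_6}\ls\|V\|_*\|V'\|_* .
\]
By Corollary \ref{cr:solve} and \eqref{eq:H}, it follows that
\[
\|\mathcal G(V\w dV')\|_*\ls\|V\|_*\|V'\|_*,\qquad
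\|\mathcal G\beta\|_*\ls\|W\beta\|+\|d\beta\|_{6,N_*+N_6},
\]
for $V,V'$ in the span of the iterates. The right side of the second inequality tends to zero with $\tau_0$. So for small $\tau_0$ the iteration is a contraction, the $V_k$ converge in $\|\cdot\|_*$, and $\|G_k\|_{L^\infty}\le1$.

We claim that every norm $\|G_k\|_{m,N}$ is bounded in $k$. For $m=6$, \eqref{eq:sob} and \eqref{eq:H} improve a bound with exponent $N\ge N_*$ to one with exponent $2N-3N_6\ge N+3$. This settles $m=6$.

Let $m\ge7$ and assume the claim for $m-1$. The products $\partial_t^jG_k\w\partial_t^{m-j}G_k$ with $1\le j\le m-1$ are bounded in every $\|\cdot\|_{0,N}$. Indeed, their factors have $m-2>4$ further derivatives in $L^2$ between them. Hence \eqref{eq:T} and \eqref{eq:iter} give
\[
\|\partial_t^mG_{k+1}\|_{0,N}\le C_{m,N}+C\tau_0\|\partial_t^mG_k\|_{0,N},
\]
with $C$ independent of $m$ and $N$. If $C\tau_0\le\frac12$, these norms are bounded, and \eqref{eq:E} completes the induction.

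The limit $G$ of the $G_k$ is therefore smooth, closed and flat on $\cC$, and it satisfies
\[
d*G+2\tilde F\w G+G\w G=-d\beta .
\]
So $u_*=\tilde u+\mathcal HG$ solves \eqref{eq:main} on $\cC\times\R^3$. The bounds follow from Definition \ref{df:adm} and Lemma \ref{lm:phi0}.
\end{proof}

\subsection{The initial data}
Let $T<\tau_0$, and let $\mathcal B_T\subset\R^3\times K$ be the closed ball of radius $T$ about $p$. Let $(a_*,E_*)$ be the data of $u_*$ on $\mathcal B_T$ at time $-T$.

The Gauss law \eqref{eq:gauss} says that $\star E-a\w da$ is closed. Hence, on $\mathcal B_T$,
\[
(\star E_*-a_*\w da_*)-(\star E-a\w da)=dc,
\]
where the $6$-form $c$ is given by the formula \eqref{eq:poincare} in normal coordinates on the ball. Use Seeley's operator at scale $T$ to extend $a'=a_*-a$ and $c$ to smooth forms supported inside $\mathcal B_{2T}$. Define
\[
a^T=a+a',\qquad \star E^T=\star E+dc+a^T\w da^T-a\w da .
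\]
These data are smooth and compatible. They equal $(a_*,E_*)$ on $\mathcal B_T$ and $(a,E)$ outside $\mathcal B_{2T}$.

Since $u_*$ has order $-\sigma$, we have $|(T\partial)^\alpha u_*|\ls T^{-13\sigma}$ on $\mathcal B_T$ for $|\alpha|\le6$. With constants that now depend on $(a,E)$, it follows that
\begin{gather*}
|(T\partial)^\alpha a'|\ls T^{-13\sigma},\qquad|(T\partial)^\alpha c|\ls T^{-26\sigma}\qquad(|\alpha|\le5),\\
|(T\partial)^\alpha(E^T-E)|\ls T^{-1-26\sigma}\qquad(|\alpha|\le4).
\end{gather*}
The ball has volume $\approx T^{10}$, so part (1) of the theorem follows by interpolation.

The translate $u_*(t-T)$ is the solution required in part (2). Any smooth solution with the data $(a^T,E^T)$ has the same field strength in the cone, by uniqueness in the domain of dependence. That field strength is unbounded at the vertex $(T,p)$. This proves Theorem \ref{th:main}. \qed

\appendix
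\section{Proof of Lemma \ref{lm:abel}}

This is the classical inversion of Abel's equation. Since the maximum of $P$ is nondegenerate, there is a smooth coordinate $y$ on $I_l$ with $P=-y^2$. Then
\[
\cA_lh(U)=\int w(y)\,h(U+y^2)\,dy=\int_0^{U_*}s^{-1/2}k(s)\,h(U+s)\,ds ,
\]
where $w$ is smooth and positive and $k(s)=\frac12(w(\sqrt s)+w(-\sqrt s))$. The function $k$ is smooth and positive on $[0,U_*]$.

Let $\cA_0$ be the same operator with $k=1$. The composition $\cA_0\cA_l$ has the smooth kernel
\[
k_1(s)=\int_0^1\bigl(v(1-v)\bigr)^{-1/2}k(vs)\,dv,\qquad k_1(0)=\pi k(0)>0 .
\]
Therefore
\[
-\partial_U\cA_0\cA_lh=k_1(0)\,h+\int_0^{U_*}k_1'(s)\,h(U+s)\,ds=:\mathcal Vh .
\]
This is a Volterra operator of the second kind, and its Neumann series converges in every $C^k$. All these operators commute with each other and with $\partial_U$, and they preserve the property of vanishing for $U\ge U_1$. Hence $\cA_l^{-1}=-\mathcal V^{-1}\cA_0\,\partial_U$, which has the stated bounds. \qed

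\end{document}
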